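\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rmd}{rem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\s}{\sigma}
\newcommand{\bs}{\overline{\sigma}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}

\title{Connection formulas for GG systems with real exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
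We study the connection problem for the GG system of an arbitrary real matrix. For an irrational matrix there are infinitely many independent $\Gamma$-series, and the singular set need not be closed. We attach a lattice of solutions to each convergent regular triangulation and show that the connection formula between adjacent triangulations is a division of Laurent polynomials. We prove that these solutions continue along every piecewise analytic path missing the singular set, and that the lattices are carried isomorphically onto each other. For a homogeneous matrix, the continuation of a $\Gamma$-series along any such path is a composition of divisions attached to a small perturbation of the matrix.
\end{abstract}

\section{Introduction}

In the 1990s, I.M.Gelfand and M.I.Graev attached a system of difference-differential equations on $\C^N\times\C^n$ to an $n\times N$ matrix $A=(a_1|\cdots|a_N)$ of rank $n<N$ (\cite{GG}). In the logarithmic coordinates $z_j=-e^{w_j}$ it reads
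\begin{equation}
GG(A):\qquad \sum_{j=1}^Na_j\frac{\pa f}{\pa w_j}+cf=0,\qquad \frac{\pa f}{\pa w_j}(w;c)=-e^{w_j}f(w;c+a_j).
\end{equation}
If $A$ has integer entries, the solutions are GKZ hypergeometric functions. Unlike the GKZ system, however, $GG(A)$ needs no integrality, and it was defined without it. Real matrices give Fox--Wright series and their analogues in several variables, which Aomoto and Iguchi found independently as quasi-hypergeometric functions (\cite{AI1}). Real matrices are also the natural range for regular triangulations. Each convergent regular triangulation $T$ gives a family of $\Gamma$-series with a common domain of convergence $U_T$. The connection problem asks how two such families are related by analytic continuation.

Much is known when $A$ is an integer matrix. Saito and Takayama treated $\Delta_1\times\Delta_{n-1}$ (\cite{ST}), Beukers the systems with a Mellin--Barnes basis (\cite{Beu}), and \v{S}penko and Van den Bergh the quasi-symmetric systems (\cite{SV}). Borisov and Horja identified the continuation between adjacent triangulations with a Fourier--Mukai transform (\cite{BH}; see \cite{CIJ}, \cite{Han} for later versions and \cite{Iri} for non-homogeneous matrices). Our starting point is the theorem of Matsubara-Heo (\cite[Theorem 3.4.1]{MH}). It gives the connection formula of $GG(A)$ for a homogeneous integer matrix, along a particular path between adjacent triangulations. Outside the integer case, series and integrals were constructed in \cite{GG}, and singularities and monodromy were examined in particular cases in \cite{AI2}. We know of no earlier connection formula for a general real matrix.

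Three new phenomena occur when $A$ is irrational. A simplex carries infinitely many independent $\Gamma$-series, so holonomicity is not available. The singular set $\Sing(A)$ can be dense in a real hypersurface separating $U_T$ from $U_{T'}$. Finally, some of the series used in \cite{MH} acquire a natural boundary (Example \ref{exa}). Thus even the existence of a continuation is in question.

In this paper we allow $A$ to be any real matrix, homogeneous or not. We attach to $T$ a lattice $K_T$ of solutions which contains the $\Gamma$-series of Gelfand and Graev, and we prove the following.
\begin{itemize}
\item For adjacent $T$ and $T'$, the connection formula is an explicit division with remainder (Theorem \ref{thm:A}). It contains the formula of \cite{MH}.
\item For any $T$, $T'$ and any piecewise analytic path from $U_T$ to $U_{T'}$ missing $\Sing(A)$, continuation exists and is an isomorphism $K_T\to K_{T'}$ (Theorem \ref{thm:B}). This is the main theorem. Almost every translate of a given path misses $\Sing(A)$.
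\item For homogeneous $A$, the continuation of a $\Gamma$-series along any such path is obtained by iterating the first formula for a matrix arbitrarily close to $A$ (Theorem \ref{thm:C}).
\end{itemize}
For integer matrices the first two statements are essentially known from the works above and \cite{ET}. The third asserts that a chain of modifications exists, but does not give it in closed form. We do not claim that $K_T$ spans all solutions of $GG(A)$.

We borrow several ideas from toric mirror symmetry. For integer $A$, the lattice $K_T$ is an equivariant $K$-group, our standard cycles are modelled on the Lagrangian sections of \cite{Ab}, and the division is the grade restriction rule of \cite{HHP}. The main new step is to show that a cycle is not pushed to infinity in finite time by the infinitely many sheets of $\Sing(A)$ passing close to the path. We deduce this from a finiteness lemma in o-minimal geometry (Lemma \ref{lem:chain}).

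In \S2 we construct the solutions as periods, expand them into series, and find generators of the homology group. In \S3 we prove the three theorems. We write $A_\s$ for the submatrix with columns in $\s$, $\bs$ for the complement of $\s$, and $\cone(\s)$ for the positive span of $\{a_j\}_{j\in\s}$. The dot product is bilinear. We put $\theta=\im w$. The letter $C$ denotes positive constants depending only on $A$, unless stated otherwise. A path is always piecewise real analytic, each piece being analytic up to its endpoints.

\section{Periods of GG system for a real configuration}

\subsection{$\Gamma$-series and the lattice of a triangulation}

A vector $\omega\in\R^N$ defines a regular subdivision $Q$ if the cones of the following maximal cells cover $\cone(A)$. They are the spanning sets $I$ for which some $x\in\R^n$ satisfies $a_j\cdot x=\omega_j$ on $I$ and $a_j\cdot x<\omega_j$ off $I$. We write $C_Q$ for the cone of all $\omega$ defining $Q$. See \cite{DRS} for the theory over $\R$.

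We call $Q$ \emph{convergent} if each maximal cell $I$ has a vector $\xi_I$ with $a_j\cdot\xi_I=1$ on $I$ and $a_j\cdot\xi_I\le1$ for all $j$. A generic $\omega$ near $(1,\dots,1)$ gives a convergent triangulation. If $A$ is \emph{homogeneous}, that is, if $a_j=(1,\bar a_j)$ in suitable coordinates, every regular subdivision is convergent. From now on $T$ and $T'$ are convergent regular triangulations, regarded as simplicial complexes, and $\s$ denotes a simplex with $n$ elements. We set
\begin{equation}
U_T=\{w\mid \re(w_j-w_\s\cdot A_\s^{-1}a_j)<-M\text{ whenever }\s\in T,\ j\notin\s,\ a_j\cdot\xi_\s=1\},
\end{equation}
where $M$ is a large constant depending only on $A$. This is a non-empty convex tube. Consider the series
\begin{equation}\label{eq:Psi}
\Psi_\s(w;c)=\frac1{|\det A_\s|}\sum_{m\in\Z_{\ge0}^{\bs}}\ \prod_{i\in\s}\Gamma(s_i)e^{-w_is_i}\prod_{j\in\bs}\frac{(-e^{w_j})^{m_j}}{m_j!},\qquad s=A_\s^{-1}(c+A_{\bs}m).
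\end{equation}

Let $R_j$ be the shift $w_j\mapsto w_j+2\pi\ii$. Put $\Lambda=\Z[R_1^{\pm1},\dots,R_N^{\pm1}]$ and $G_\tau=\prod_{j\in\tau}(1-R_j)$. We have $R_j\Psi_\s=\Psi_\s$ for $j\notin\s$. For $i\in\s$, the operator $1-R_i$ replaces $\Gamma(s_i)$ by $2\pi\ii e^{-\pi\ii s_i}/\Gamma(1-s_i)$. Hence the series $R^kG_\s\Psi_\s$ $(k\in\Z^\s)$ are, up to constants, the $\Gamma$-series of \cite{GG}.

There is a direct sum decomposition
\begin{equation}\label{eq:dec}
\Lambda=\bigoplus_{\tau\subset\{1,\dots,N\}}G_\tau\,\Z[R_j^{\pm1}\mid j\in\tau].
\end{equation}
For a simplicial complex $S$, let $J_S$ be the sum of the terms with $\tau\notin S$. It is an ideal, and we put $K_S=\Lambda/J_S$. Let $P|_\s$ be the result of setting $R_j=1$ for $j\notin\s$ in $P\in\Lambda$. Then $P\in J_T$ if and only if $P|_\s=0$ for all $\s\in T$.

\subsection{Cycles and integral representations}

Put $a_0=0$, $w_0=0$, and let $\Delta_A$ be the convex hull of $a_0,\dots,a_N$. Embed $\R^n$ in the $N$-simplex by $x\mapsto p=[e^{a_0\cdot x}:\cdots:e^{a_N\cdot x}]$, and let $Y$ be the closure. Translations of $\R^n$ extend to $Y$. The orbits correspond to the faces of $\Delta_A$, and $p_j\neq0$ on an orbit exactly when $a_j$ lies on the face. Put
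\[
b_j=b_j(p,w)=p_j|e^{w_j}|\Big/\sum_{i=0}^Np_i|e^{w_i}| .
\]
By Birch's theorem, $\mu=\sum b_ja_j$ is a homeomorphism $Y\to\Delta_A$ taking each orbit onto the relative interior of its face (\cite[\S4.2]{Ful}, \cite[\S2]{PS}). We write $\pa Y=Y\setminus\R^n$ and $Y_\infty=\{p_0=0\}$.

The space $Y\times\R^n$ contains $\C^n$ through $y=x+\ii\vp$, and $\C^n$ acts on it by translations, written additively. For $q=(p,\vp)$ we set
\begin{equation}
\rho(q,w)=\sum_{j=1}^Nb_j\cos(\theta_j+a_j\cdot\vp),\qquad v(q,w)=\sum_{j=1}^Nb_je^{-\ii(\theta_j+a_j\cdot\vp)}a_j .
\end{equation}
On $\C^n$ we have $\rho=b_0\re h$, where $h=\sum_{j=1}^Ne^{w_j+a_j\cdot y}$. The function $\rho$ is Lipschitz in $w$, uniformly in $q$.

Let $\Sing(A)$ be the set of $w$ for which $v$ vanishes somewhere on $Y_\infty\times\R^n$. Equivalently, for some face $F\not\ni0$ of $\Delta_A$, the sum of the terms of $h$ on $F$ has a critical point in $\C^n$. For integer $A$ this is the usual degeneracy locus. In general the condition says $w_F=\lambda-{}^tA_Fy$ with $A_Fe^\lambda=0$. Here $\lambda$ and ${}^tA_Fy$ together depend on $|F|$ parameters, and one may add a multiple of $(1,\dots,1)$ to both. So $\Sing(A)$ is covered by holomorphic images of manifolds of dimension $N-1$. Consequently almost every translate of a path misses it.

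We define
\[
\Omega_w=(Y\times\R^n)\setminus\{q\in Y_\infty\times\R^n\mid\rho(q,w)\le0\},\qquad H(w)=H_n(\Omega_w,\pa\Omega_w;\Z),
\]
where $\pa$ indicates the part over $\pa Y$. A \emph{cycle} is a relative $n$-cycle of this pair. For a path $\gamma$ put $X_\gamma=\{(q,t)\mid q\in\Omega_{\gamma(t)}\}$. We say that $\Xi^0$ is \emph{transported} to $\Xi^1$ along $\gamma$ if $\Xi^0\times\{0\}$ and $\Xi^1\times\{1\}$ are homologous in $(X_\gamma,\pa X_\gamma)$.

``Definable'' refers to the o-minimal structure $\R_{\rm an,exp}$ (\cite{DM}). We use its standard properties (\cite{vdD}). All the sets and functions on $Y\times\R^n$ above are definable as long as $\vp$ and $w$ are bounded. By triangulation, cycles and homologies can be taken definable, and closed definable covers have Mayer--Vietoris sequences.

\begin{lem}\label{lem:period}
Let $\Xi$ be a definable cycle in $\Omega_w$. The period $\int_{\Xi\cap\C^n}e^{-h+c\cdot y}dy$ is holomorphic near $w$ for $\re c$ in the interior of $\cone(A)$. It depends only on the class of $\Xi$, solves $GG(A)$, and extends meromorphically to $c\in\C^n$. Transport of cycles induces analytic continuation of periods.
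\end{lem}

\begin{proof}
On a compact subset of $\Omega_w$ we have $\rho+C'b_0\ge\delta$ for some $C',\delta>0$, also for nearby $w$. Thus $\re h\ge\delta\sum|e^{w_j+a_j\cdot y}|-C'$. Since $\re c$ is a strictly positive combination of all the $a_j$, the integrand decays exponentially in $\|x\|$. By the Cauchy--Crofton formula, a definable set and its slices by spheres have polynomial volume growth. This gives convergence, and Stokes' formula holds with no contribution from infinity. The dependence on the class alone and the equations follow.

If $\nu$ is the inner normal of a facet of $\cone(A)$, the equations give $(\nu\cdot c)f(c)=\sum_j(\nu\cdot a_j)e^{w_j}f(c+a_j)$. Every shift that occurs increases $\nu\cdot c$ and decreases no other such form. As in \cite{NP}, iteration gives the meromorphic extension.

Finally, take a definable homology in $X_\gamma$. By compactness we can divide $[0,1]$ so that the part of it over each subinterval projects into $\Omega_w$ for all $w$ in a ball containing the corresponding arc. Its slices at the two ends then have the same period on that ball.
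\end{proof}

\begin{lem}\label{lem:push}
Put $q_s=q+s\,v(q,w)$. There is $s_0>0$, depending only on $A$, such that $\rho(q,w)>0$ implies $\rho(q_s,w)>s\|v(q,w)\|^2/4$ for $0\le s\le s_0$.
\end{lem}

\begin{proof}
The value $\rho(q_s,w)$ is the quotient of $\re\sum_{j\ge1}b_je^{\ii(\theta_j+a_j\cdot\vp)}e^{sa_j\cdot v}$ by $\sum_{j\ge0}b_j|e^{sa_j\cdot v}|$. The numerator is at least $\rho(q,w)+s\|v\|^2-Cs^2\|v\|^2$. The denominator is at most $2$ for small $s$.
\end{proof}

Note that $q\mapsto q_s$ preserves the part over each orbit of $Y$.

\subsection{Standard cycles and their expansions}

Put $D_\ve(p,w)=\{j\ge1\mid b_j(p,w)\ge\ve\}$ for $0<\ve<1$.

\begin{lem}\label{lem:dom}
Let $Q$ be convergent and $\kappa\ge0$. Suppose that each maximal cell $I$ has a point $x_I$ for which $\omega'=-\re w-{}^tAx_I$ satisfies
\[
|\omega'_j|\le\kappa\quad(j\in I),\qquad \omega'_j>N(2\kappa+\log(1/\ve))\quad(j\notin I,\ a_j\cdot\xi_I=1).
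\]
Then $D_\ve(p,w)$ lies in a cell of $Q$ for every $p\in Y_\infty$.
\end{lem}

\begin{proof}
The set $D=D_\ve(p,w)$ lies on a facet of $\Delta_A$ missing $0$. So some $\xi$ satisfies $a_j\cdot\xi\le1$ for all $j$, with equality on $D$. Choose $I$ and $\lambda_i\ge0$ with $\sum_{j\in D}a_j=\sum_{i\in I}\lambda_ia_i$. Pairing with $\xi$ and with $\xi_I$ gives $\sum\lambda_i=|D|$ and $a_j\cdot\xi_I=1$ on $D$. Hence $\prod_Dp_j=\prod_Ip_i^{\lambda_i}$ on $Y$, and
\[
\ve^N\le\prod_{j\in D}b_j=\prod_{i\in I}b_i^{\lambda_i}\cdot\exp\Big(\sum_{i\in I}\lambda_i\omega'_i-\sum_{j\in D}\omega'_j\Big)\le\exp\Big(2N\kappa-\sum_{j\in D\setminus I}\omega_j'\Big).
\]
This forces $D\subset I$.
\end{proof}

Fix $\ve_0<1/4N$ and $\kappa_0>0$, depending only on $A$, such that $\|v\|\ge\kappa_0$ at every point over $Y_\infty$ where $D_{\ve_0}$ is linearly independent. We take $M\ge N\log(2/\ve_0)$. For $w\in U_T$, Lemma \ref{lem:dom} gives $D_{\ve_0/2}\in T$ on $Y_\infty$. In particular $U_T$ misses $\Sing(A)$.

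For a linearly independent set $\tau$, let $\vp_\tau$ be the shortest solution of $\theta_j+a_j\cdot\vp_\tau=0$ $(j\in\tau)$. For dependent $\tau$ put $\vp_\tau=0$, unless stated otherwise. Consider the continuous definable map
\begin{equation}\label{eq:section}
\vp_w(p)=\frac2\ve\int_{\ve/2}^{\ve}\vp_{D_s(p,w)}\,ds\qquad(p\in Y).
\end{equation}
Suppose that $|\theta_j+a_j\cdot\vp_\tau|\le\alpha<\pi/2$ for $j\in\tau$, for all the sets $\tau$ which occur in (\ref{eq:section}) on $Y_\infty$. Then the same bound holds for $\vp_w(p)$ and $j\in D_\ve(p,w)$. Therefore
\begin{equation}\label{eq:pos}
\rho\ge\cos\alpha-2N\ve\quad\text{on the graph of $\vp_w$ over }Y_\infty .
\end{equation}

Let $S_w$ be the graph of $\vp_w$ for $\ve=\ve_0$. For $w\in U_T$ we may take $\alpha=0$, so $S_w$ is a cycle in $\Omega_w$ depending continuously on $w$. Its period $F_T(w;c)$ is holomorphic on $U_T$. For $P=\sum P_kR^k$, the function $PF_T$ is the period of the cycle $PS_w=\sum P_kS_{w+2\pi\ii k}$ in $\Omega_w$.

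\begin{prop}\label{prop:exp}
If no vector $A_\s^{-1}c$ $(\s\in T)$ has a real entry, the series $\Psi_\s$ converge on $U_T$ and
\begin{equation}\label{eq:exp}
F_T=\sum_{\s\in T}\Psi_\s .
\end{equation}
Moreover, $PF_T$ vanishes identically in $(w,c)$ if and only if $P\in J_T$.
\end{prop}

\begin{proof}
Put $\ell=1+|m|$, and let $C_c$ denote constants that may also depend, locally uniformly, on $c$. In (\ref{eq:Psi}), $\im s_i\ne0$ does not depend on $m$, and $\re s_i=O(\ell)$. The formulas of Stirling and of reflection give
\begin{equation}\label{eq:stirling}
|\Gamma(s_i)|\le C_cC^{\ell}\ell^{\re s_i},\qquad m!\ge C^{-\ell}\ell^{|m|}.
\end{equation}
Since $\sum_is_i=c\cdot\xi_\s+\sum_jm_j\,a_j\cdot\xi_\s$ and $a_j\cdot\xi_\s\le1$, the series converges on $U_T$ if $M$ is large.

By the identity theorem, it is enough to prove (\ref{eq:exp}) when $\re c$ is interior to $\cone(A)$, $w$ is real, and $w_j-w_\s\cdot A_\s^{-1}a_j<-M$ for all $\s\in T$ and all $j\notin\s$. Then $S_w\cap\C^n=\R^n$. For $t\ge1$ let $\Pi_t=\{x\mid e^{w_j+a_j\cdot x}\le t\text{ for all }j\ge1\}$. The point $x_\s$ at which the inequalities indexed by $\s\in T$ are equalities satisfies the others strictly, because $a_j\cdot\xi_\s\le1$. The cones of $T$ cover $\cone(A)$, so these points are all the vertices of $\Pi_t$. Brion's formula (\cite{Bar}) reads
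\[
\int_{\Pi_t}e^{c'\cdot x}dx=\sum_{\s\in T}\frac{e^{c'\cdot x_\s}}{|\det A_\s|\prod_{i\in\s}(A_\s^{-1}c')_i}\qquad(c'\in c+A\Z_{\ge0}^N).
\]
Expand $e^{-h}$, which converges uniformly on $\Pi_t$, and apply this to each term. We find that $\int_{\Pi_t}e^{-h+c\cdot x}dx$ is $\sum_\s\Psi_\s$ with each $\Gamma(s_i)$ replaced by
\[
\Gamma_t(s_i)=\sum_{k\ge0}\frac{(-1)^kt^{s_i+k}}{k!\,(s_i+k)}=\Gamma(s_i)-\int_t^\infty e^{-x}x^{s_i-1}dx .
\]
If $t\le\ell$, the series gives $|\Gamma_t(s_i)|\le C_ce^\ell t^{\re s_i}$. If $t\ge\ell$, the last integral is bounded by $\Gamma(\re s_i)$ for $\re s_i\ge1$ and by $\ell^{\re s_i-1}$ otherwise, so $\Gamma_t$ satisfies (\ref{eq:stirling}). In both cases $\prod_i|\Gamma_t(s_i)|/m!\le C_cC^\ell$. Dominated convergence as $t\to\infty$ proves (\ref{eq:exp}).

If $P\in J_T$, then $P\Psi_\s=0$ for all $\s\in T$. Conversely, let $PF_T=0$. The operator $G_\s$ kills all the terms of (\ref{eq:exp}) but $\Psi_\s$, so $PG_\s\Psi_\s=0$. The term $m=0$ of this power series gives $P|_\s(e^{-2\pi\ii A_\s^{-1}c})=0$ for generic $c$. Hence $P|_\s=0$.
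\end{proof}

Thus $P\mapsto PF_T$ identifies $K_T$ with a lattice of solutions. It contains the $\Gamma$-series $R^kG_\s F_T=R^kG_\s\Psi_\s$.

\subsection{Generators of the homology group}

For homogeneous $A$ we also need cycles with smaller support. Let $Y^\circ$ be the union of the orbits that $\mu$ maps to the interior of $\cone(A)$. Call $\tau\in T$ \emph{interior} if $\cone(\tau)$ meets that interior, and let $\Lambda_T^\circ$ be the ideal generated by the $G_\tau$ for interior $\tau$. The value $\vp_w(p)$ does not depend on $\theta_j$ where $b_j\le\ve_0/2$. So the graphs in $R^kG_\tau S_w$ cancel outside $\{p\mid\tau\subset D_{\ve_0/2}\}$. In particular, $PS_w$ lies over a compact subset of $Y^\circ$ when $P\in\Lambda_T^\circ$.

\begin{prop}\label{prop:span}
Let $\omega\in C_T$ and $\re w=-r\omega$ with $r$ large. Every cycle in $\Omega_w$ is homologous to some $PS_w$ with $P\in\Lambda$. If $A$ is homogeneous, every cycle over $Y^\circ$ is homologous over $Y^\circ$ to some $PS_w$ with $P\in\Lambda_T^\circ$.
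\end{prop}

\begin{proof}
By Lemma \ref{lem:dom} we may assume $D_\ve\in T$ on $Y_\infty$, with $\ve$ as small as we wish. Identify $Y$ with $\Delta_A$ by $\mu$. Since $T$ is convergent, $Y_\infty$ is the union $|T|$ of the convex hulls of the simplices of $T$, and $\Delta_A$ is the cone over $|T|$ with apex $0$. Let $\beta_j$ be the barycentric coordinates on $|T|$, extended linearly to each cone of $T$. They are Lipschitz, and $\mu$ is within $C\ve$ of $\sum_{j\in D_\ve}b_ja_j$. Hence $|\beta_j-b_j|\le C\ve$ on $Y_\infty$.

Write $\chi_j=\cos(\theta_j+a_j\cdot\vp)$ and fix $0<\delta<\min(1/4,s_0\kappa_0^2/8)$. Consider the closed subsets
\[
W_0=\{\chi_j\le\delta\text{ whenever }\beta_j>0\},\quad W_1=\Big\{\sum\beta_j\chi_j\le\delta\Big\},\quad W_2=\bigcup_j\{\beta_j=\max_i\beta_i,\ \chi_j\le\delta\}
\]
of $|T|\times\R^n$, and let $\Omega^i$ be the complement of $W_i$ in $Y\times\R^n$. For small $\ve$ we have $\Omega^1\subset\Omega_w$, and Lemma \ref{lem:push} moves every cycle of $\Omega_w$ into $\Omega^1$. The cycles $R^kS_w$ lie in $\Omega^1\cap\Omega^2$. By Lefschetz duality, $H_n(\Omega^i,\pa\Omega^i)=H^n_c(\Omega^i)$. The graph of a map $\vp(p)$ corresponds to its Thom class, the pull-back of the generator of $H^n(\R^n,\R^n\setminus0)$ under $\vp-\vp(p)$.

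For fixed $\vp$, the fibre of $W_0$ is the full subcomplex of $T$ on the vertices with $\chi_j\le\delta$. Shrinking the other barycentric coordinates retracts the fibres of both $W_1$ and $W_2$ onto it. By proper base change over $\R^n$, the inclusions $W_1\supset W_0\subset W_2$ induce isomorphisms on $H_c^*$. So do the inclusions $\Omega^1\subset\Omega^0\supset\Omega^2$. It remains to compute $H^n_c(\Omega^2)$.

Rescale $\Delta_A$ radially so that $|T|$ becomes $\{\max\beta_j=1\}$. It is then the union of the cubes $[0,1]^\tau$, $\tau\in T$. For a subcomplex $S\ni\varnothing$ of $T$, let $\Omega^2_S$ be the part of $\Omega^2$ over the cubes of $S$. We claim that $H^*_c(\Omega_S^2)$ is concentrated in degree $n$, and that restricting the Thom class of $PS_w$ gives an isomorphism $K_S\to H^n_c(\Omega^2_S)$.

Over one cube, the coordinates $\theta_j+a_j\cdot\vp$ $(j\in\tau)$ identify $\Omega^2$ with $O^\tau\times\R^{n-|\tau|}$, where
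\[
O=([0,1]\times\R)\setminus(\{1\}\times\{\cos\le\delta\}).
\]
As $H^*_c([0,1))=0$, the group $H^*_c(O)$ is free on the Thom classes of the segments $[0,1]\times\{2\pi k\}$, $k\in\Z$. Over this cube $R^kS_w$ is linearly homotopic in $\Omega^2$ to a constant section with coordinates $-2\pi k_j$ $(j\in\tau)$. The K\"unneth formula proves the claim for a simplex. By (\ref{eq:dec}), the sequence
\[
0\to K_{S\cup S'}\to K_S\oplus K_{S'}\to K_{S\cap S'}\to0
\]
is exact. The claim follows by Mayer--Vietoris induction, and $S=T$ gives the first assertion.

For the second, let $\pa T$ be the subcomplex of non-interior simplices. Its cubes make up $Y\setminus Y^\circ$. The fibrewise retractions preserve $\pa T$, so by the five lemma the comparison of the $\Omega^i$ also holds over $Y^\circ$. By the claim, $H^n_c$ of the part of $\Omega^2$ over $Y^\circ$ is the kernel of $K_T\to K_{\pa T}$. This kernel is the image of $\Lambda_T^\circ$.
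\end{proof}

\section{Connection formulas}

\subsection{The formula for a modification}

Let $T$ and $T'$ be adjacent, so that their cones share a facet $C_Q$. The maximal cells of $Q$ are simplices common to $T$ and $T'$, and sets $I$ of $n+1$ elements which all contain one circuit $Z$ (\cite{DRS}). Let $u\in\R^N$ be a relation $Au=0$ with support $Z$, and put $Z_\pm=\{j\mid\pm u_j>0\}$. We fix the sign so that $I\setminus\{j\}$ belongs to $T$ for $j\in Z_+$ and to $T'$ for $j\in Z_-$. Convergence of $T$ gives $\sum u_j\ge0$, and convergence of $T'$ gives $\sum u_j\le0$. Thus $\sum u_j=0$ and $Q$ is convergent. For $\theta\in\R^N$ set
\[
\eta=\sum_{j\in Z_+}u_j,\qquad d(k)=\frac\eta2+u\cdot\Big(k+\frac\theta{2\pi}\Big)\quad(k\in\Z^N).
\]
We assume $d(k)\neq0$ for all $k$, which holds for almost all $\theta$. The monomials $R^k$ with $0<d(k)<\eta$ form the \emph{window}. Define a linear map $\rmd_\theta:\Lambda\to\Lambda$ by the finite sums
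\begin{equation}\label{eq:rem}
\rmd_\theta R^k=R^k-G_{Z_+}\Bigg(\sum_{\substack{m\in\Z_{\ge0}^{Z_+}\\ d(k+m)<0}}R^{k+m}+(-1)^{|Z_+|}\sum_{\substack{m\in\Z_{>0}^{Z_+}\\ d(k-m)>0}}R^{k-m}\Bigg).
\end{equation}
At most one of the two sums is non-empty, and it is a truncation of one of the two geometric expansions of $R^k/G_{Z_+}$. The result is also $G_{Z_+}$ times the discarded tail, and comparing the two expressions shows that it is supported in the window. No non-zero multiple of $G_{Z_+}$ is supported there, since its extreme degrees differ by at least $\eta$. Hence $\rmd_\theta P$ is the unique element supported in the window and congruent to $P$ modulo $G_{Z_+}$.

Fix $\omega_Q\in C_Q$ and a real path $\omega(t)$ with $-\omega(0)\in U_T$ and $-\omega(1)\in U_{T'}$. Put
\[
\gamma_r(t)=-\omega(t)-r\omega_Q+\ii\theta .
\]

\begin{thm}\label{thm:A}
For every $P\in\Lambda$ and all sufficiently large $r$, analytic continuation along $\gamma_r$ gives
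\begin{equation}\label{eq:A}
PF_T\rightsquigarrow(\rmd_\theta P)F_{T'} .
\end{equation}
The map $\rmd_\theta$ induces an isomorphism $K_T\to K_{T'}$, whose inverse is the corresponding map from $T'$ to $T$. If $u$ is rational, one $r$ serves for all $P$.
\end{thm}

\begin{proof}
The relative interiors of $\cone(Z_+)$ and $\cone(Z_-)$ meet, and $Z_-\in T$. So $Z_+\notin T$ and $G_{Z_+}F_T=0$. For (\ref{eq:A}) it is therefore enough to show $R^kF_T\rightsquigarrow R^kF_{T'}$ when $R^k$ is in the window. Replacing $\theta$ by $\theta+2\pi k$, we may assume $k=0$. Then $\alpha=|u\cdot\theta|/2\eta<\pi/2$.

For a cell $I\supset Z$, the vector with entries $\theta_j-{\rm sgn}(u_j)\,u\cdot\theta/2\eta$ $(j\in I)$ is orthogonal to $u$. Hence there is $\vp_I$ with
\begin{equation}\label{eq:phiI}
\theta_j+a_j\cdot\vp_I={\rm sgn}(u_j)\,\frac{u\cdot\theta}{2\eta}\qquad(j\in I).
\end{equation}
For each dependent $\tau$ lying in a cell, choose such a cell $I$ and use $\vp_\tau=\vp_I$ in (\ref{eq:section}). Take $\ve\le\ve_0$ with $2N\ve<\cos\alpha$. Prolong the path inside $U_T$ and $U_{T'}$ until, at its ends, Lemma \ref{lem:dom} applies to $T$ and $T'$ with $\ve/2$. This does not affect the continuation.

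For large $r$, Lemma \ref{lem:dom} shows that $D_{\ve/2}$ lies in a cell of $Q$ on $Y_\infty$ along the whole path. By (\ref{eq:pos}), the graphs of $\vp_w$ form a continuous family of cycles along it. At the two ends only independent sets occur over $Y_\infty$, and increasing $\ve$ to $\ve_0$ deforms the graphs into $S_w$ there. Over the rest of $Y$ we may interpolate linearly. Lemma \ref{lem:period} gives (\ref{eq:A}).

By Proposition \ref{prop:exp}, $\rmd_\theta$ maps $J_T$ into $J_{T'}$. The window is unchanged when $u$ is replaced by $-u$, which gives the inverse. The bound on $r$ depends on $k$ only through $\alpha$, and $\alpha$ takes finitely many values if $u$ is rational.
\end{proof}

\begin{rem}
Let $A$ be a homogeneous integer matrix and $c$ generic. Take $j_0\in Z_+$, $\s=I\setminus\{j_0\}$ and $P=R^kG_{\s\setminus Z_-}$. Then $P$ is supported in the window exactly when $0<d(k)<u_{j_0}$. For each maximal simplex $\s'\not\subset I$ of $T$ or $T'$, choose $j\in\s'\setminus I$ and put $l=|\det A_{\s'}|$. The operator $R_j^l-e^{-2\pi\ii l(A_{\s'}^{-1}c)_j}$ kills $\Psi_{\s'}$, preserves the window, and acts as one non-zero scalar on the series of the simplices in $I$. Multiplying $P$ by these operators, we obtain
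\[
P\Psi_\s\rightsquigarrow\sum_{i\in Z_-}P\Psi_{I\setminus\{i\}} .
\]
Since $|\det A_{I\setminus\{i\}}|=(A_\s^{-1}a_{j_0})_i\,|\det A_\s|$, this is \cite[Theorem 3.4.1]{MH}, up to the choice of branches of $\log z_j$.
\end{rem}

\subsection{A finiteness lemma for definable families}

Let $\Theta=(\R/2\pi\Z)^N$, regarded as a product of circles. Let $E\subset\Theta\times[0,1]$ be definable with finite fibres over $\Theta$, and let $\mathcal S\subset\Theta$ be finite. A \emph{cascade} is a sequence of points $(\vartheta_l,t_l)\in E$ with $\vartheta_{l+1}-\vartheta_l\in\mathcal S$ and $t_l<t_{l+1}$.

We use the theorem of Marker and Steinhorn (\cite{MS}) in the following form. If $W$ is a definable set of pairs, $(\vartheta^L)_L$ is a sequence, and $\mathfrak U$ is an ultrafilter on the indices $L$, then the set of $x$ with $(\vartheta^L,x)\in W$ for $\mathfrak U$-almost all $L$ is definable.

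\begin{lem}\label{lem:chain}
The lengths of cascades are bounded.
\end{lem}

\begin{proof}
Cover $E$ by the graphs of finitely many definable functions $g_e:\Theta\to[0,1]$. A cascade has a word with letters $(e_l,\vartheta_{l+1}-\vartheta_l)$, where $t_l=g_{e_l}(\vartheta_l)$. Suppose that the lengths are unbounded. Let $\mathcal W$ be the space of infinite words all of whose initial segments are words of cascades. It is non-empty, compact and invariant under the shift.

Consider the continuous self-map of $\mathcal W\times\Theta$ which shifts the word and adds its first step to the point of $\Theta$. By Birkhoff's recurrence theorem it has a recurrent point, and every point of the orbit of that point is recurrent. Fix its word, and let $x_l$ be the sum of the first $l$ steps. From now on we use only the indices $l$ with $e_l=e_0$. For each of them there is a sequence of such indices $l_\nu\to\infty$ with $x_{l_\nu}\to x_l$.

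Let $\vartheta^L$ be the starting point of a cascade realizing the first $L$ letters. Fix a non-principal ultrafilter $\mathfrak U$ and put
\[
x\prec x'\iff g_{e_0}(\vartheta^L+x)<g_{e_0}(\vartheta^L+x')\quad\text{for $\mathfrak U$-almost all }L .
\]
This relation is definable and asymmetric, and $x_l\prec x_{l'}$ for $l<l'$. In particular the $x_l$ are distinct. Let $V$ be a definable set of least dimension $d$ containing all of them. Then $d\ge1$. Let $B$ be the boundary of the relation $\prec$ inside $V\times V$. The frontier of a definable set has smaller dimension than the set, so $\dim B<2d$.

If $l<l'$, the pair $(x_l,x_{l'})$ satisfies $\prec$. It is the limit of the pairs $(x_{l_\nu},x_{l'})$, which eventually do not. Hence it belongs to $B$. So the fibre of $B$ over $x_l$ contains all but finitely many $x_{l'}$, and it has dimension $d$ by minimality. The set of $x$ over which the fibre of $B$ has dimension $d$ is definable and contains every $x_l$, so it also has dimension $d$. Thus $\dim B=2d$, a contradiction.
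\end{proof}

\subsection{Transport of cycles and the formula along an arbitrary path}

\begin{prop}\label{prop:transport}
Every cycle can be transported along every path $\gamma$ in $\C^N\setminus\Sing(A)$. For homogeneous $A$, a cycle over $Y^\circ$ can be transported over $Y^\circ$.
\end{prop}

\begin{proof}
Divide the $\vp$-space into the cubes $k+[0,1]^n$, $k\in\Z^n$. Let $B$ be a finite union of closed faces of cubes, and let $J=[t',t'']$. Write $X(B,J)$ for the part of $X_\gamma$ with $\vp\in B$ and $t\in J$, and put
\[
\mathcal H(B,J)=H_*\big(X(B,J),\ \pa X(B,J)\cup X(B,\{t''\})\big).
\]
A cycle at time $t'$ whose class in $\mathcal H(B,J)$ is zero is transported to a cycle at time $t''$ with $\vp\in B$. We need two vanishing statements.

(a) We have $(p,k+\vp)\in\Omega_w$ if and only if $(p,\vp)\in\Omega_{w+\ii\,{}^tAk}$. So all the cubes occur in the single definable family
\[
\Omega_{\gamma(t)+\ii\vartheta}\cap(Y\times[0,1]^n),\qquad(\vartheta,t)\in\Theta\times[0,1].
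\]
Apply Hardt's triviality theorem, compatibly with the orbits of $Y$ and the faces of $[0,1]^n$, and decompose the base into cells. We obtain a definable $E\subset\Theta\times[0,1]$ with finite fibres over $\Theta$, such that the family is trivial over every $\{\vartheta\}\times J$ missing $E$. Call $t$ a \emph{critical time} of the cube $k$ if $({}^tAk,t)\in E$. By triviality and Mayer--Vietoris induction, $\mathcal H(B,J)=0$ whenever $B$ is a union of faces of cubes without critical times in $J$.

(b) Let $B^+$ be the union of the cubes meeting $B$. We claim that $\mathcal H(B,J)\to\mathcal H(B^+,J)$ is zero if $J$ is short enough. Since $\gamma$ misses $\Sing(A)$, the norm $\|v\|$ has a positive lower bound on the compact set $Y_\infty\times B\times[0,1]$. By Lemma \ref{lem:push} and the Lipschitz property of $\rho$, there is a constant $K$ such that for short $J$ the homotopy
\[
(q,t)\mapsto\big(q+K\lambda(t''-t)\,v(q,\gamma(t)),\ t+\lambda(t''-t)\big)\qquad(0\le\lambda\le1)
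\]
maps $X(B,J)$ into $X(B^+,J)$. It is a homotopy of pairs which ends in the slice $t=t''$. This proves the claim.

Now let $B_0$ be a finite union of cubes over which the given cycle lies. Let $t_1$ be the first critical time of a cube of $B_0$. For $i>1$ let $t_i$ be the first critical time after $t_{i-1}$ of a cube of $B_{i-1}$. Let $B'_i$ be the union of the cubes of $B_{i-1}$ that are critical at $t_i$, and put $B_i=B_{i-1}\cup(B_i')^+$.

A cube added at step $i$ meets a cube which is critical at $t_i$. That cube either lies in $B_0$ or was added at an earlier step. Tracing back, we reach $B_0$ through consecutively adjacent cubes with strictly decreasing critical times. Read forwards, they form a cascade with $\mathcal S={}^tA\{-1,0,1\}^n$. By Lemma \ref{lem:chain}, all the $B_i$ lie in one bounded set. Each cube has finitely many critical times, so the process stops at some $B_m$.

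Choose disjoint closed intervals $J_i$ that are neighbourhoods of $t_i$ in $[0,1]$. Take them so short that (b) applies to $B_i'$ and that they contain no other critical time of a cube of $B_m$. By (a), cycles over $B_i$ are transported over $B_i$ from $J_i$ to $J_{i+1}$. The same holds for $B_0$ before $J_1$ and for $B_m$ after $J_m$.

On $J_i$, apply (a) to the union of the non-critical cubes of $B_{i-1}$ and to its intersection with $B_i'$. The Mayer--Vietoris sequence gives $\mathcal H(B_i',J_i)\simeq\mathcal H(B_{i-1},J_i)$. By (b), the map $\mathcal H(B_{i-1},J_i)\to\mathcal H(B_i,J_i)$ is therefore zero. So a cycle over $B_{i-1}$ is transported across $J_i$ to a cycle over $B_i$, and we reach $t=1$ in finitely many steps.

All the trivializations and homotopies preserve the orbits of $Y$, so the argument also works over $Y^\circ$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:B}
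Let $A$ be any real matrix of rank $n$, and let $T$ and $T'$ be any convergent regular triangulations. Let $\gamma$ be a path in $\C^N\setminus\Sing(A)$ from $U_T$ to $U_{T'}$. Then every $PF_T$ continues analytically along $\gamma$, and there is a unique isomorphism of abelian groups $\mathsf C_\gamma:K_T\to K_{T'}$ with
\begin{equation}
PF_T\rightsquigarrow(\mathsf C_\gamma P)F_{T'} .
\end{equation}
The formula holds for every $c$ with $\re c$ interior to $\cone(A)$, and on all of $\C^n$ as an identity of meromorphic functions. In particular, each $\Gamma$-series of $T$ continues to a finite integer combination of the series $R^k\Psi_\s$, $\s\in T'$.
\end{thm}

\begin{proof}
Prolong $\gamma$ inside $U_{T'}$ to a point $w$ as in Proposition \ref{prop:span}. By Propositions \ref{prop:transport} and \ref{prop:span}, the cycle $PS_{\gamma(0)}$ is transported to some $P'S_w$. By Lemma \ref{lem:period}, $PF_T$ continues to $P'F_{T'}$. By Proposition \ref{prop:exp}, the class of $P'$ in $K_{T'}$ is determined by that of $P$ in $K_T$. The reversed path gives the inverse.
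\end{proof}

\begin{exa}\label{exa}
Let $A=\begin{pmatrix}1&1&1\\0&\alpha&1\end{pmatrix}$ with $0<\alpha<1$ irrational. Then $u=(1-\alpha,-1,\alpha)$, $T=\{12,23\}$ and $T'=\{13\}$. If $0<d(0)<\min(\alpha,1-\alpha)$, Theorem \ref{thm:A} gives
\[
R_1R_3(\Psi_{12}+\Psi_{23})\rightsquigarrow(R_1+R_3-1)\Psi_{13}.
\]
The singular set is given by
\[
u\cdot w\in(1-\alpha)\log(1-\alpha)+\alpha\log\alpha+\pi\ii+2\pi\ii(\Z+\alpha\Z).
\]
It is dense in a real hyperplane which every path from $U_T$ to $U_{T'}$ must cross.

The single series $\Psi_{12}$ cannot cross this hyperplane. Put $\beta=1/\alpha-1$ and $s=(A_{12}^{-1}c)_1\notin\R$. As a power series in $-e^{u\cdot w/\alpha}$, it has coefficients asymptotic to ${\rm const}\cdot\varrho^{-m}m^\lambda/\sin\pi(s-\beta m)$, where the circle of radius $\varrho$ corresponds to the hyperplane. The reciprocal of the sine is an absolutely convergent geometric series in the odd powers of $e^{\pm\pi\ii\beta m}$. Differentiate until $\re\lambda>0$. By Abel summation, each term of the geometric series then causes a radial blow-up at its own point of the circle. These points are dense, so the circle is a natural boundary. Thus Theorem \ref{thm:B} fails for the span of all the series $R^k\Psi_\s$.
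\end{exa}

\subsection{Reduction of an arbitrary path to modifications}

\begin{thm}\label{thm:C}
In Theorem \ref{thm:B}, let $A$ be homogeneous and $P\in\Lambda_T^\circ$. For instance, let $PF_T$ be a $\Gamma$-series. Then there are a homogeneous real matrix $A''$ arbitrarily close to $A$, successively adjacent regular triangulations $T_0,\dots,T_m$ of $A''$ with $T\subset T_0$ and $T'\subset T_m$, and arguments $\theta^1,\dots,\theta^m$, such that
\[
\mathsf C_\gamma P=\rmd_{\theta^m}\circ\cdots\circ\rmd_{\theta^1}(P)\quad\text{in }K_{T'} .
\]
Here $\rmd_{\theta^i}$ is the map (\ref{eq:rem}) for the modification from $T_{i-1}$ to $T_i$.
\end{thm}

\begin{proof}
\emph{Step 1: passage to a rational matrix.} Prolong $\gamma$ as before. By Propositions \ref{prop:transport} and \ref{prop:span}, $PS_{\gamma(0)}$ is transported to some $P'S_{\gamma(1)}$ with $P'\in\Lambda_{T'}^\circ$, by a homology over a compact subset of $Y^\circ$. For every homogeneous matrix we have $Y^\circ=(-\infty,\infty]\times\R^{n-1}$, and there $\rho$ depends continuously on the matrix. So the same statement holds for a rational homogeneous $A'$ near $A$ in which any $n$ columns are independent, and for a small translate of $\gamma$ missing $\Sing(A')$.

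For $A'$ close to $A$, a generic $\omega$ near a fixed point of $C_T$ defines a triangulation $T_0\supset T$ of $A'$. The cycle $PS_w$ for $A'$ stays in $\Omega_w$ as $w$ moves from $\gamma(0)$ to $\gamma(0)-r\omega\in U_{T_0}$. Indeed, on its support $D=D_{\ve_0/2}$ contains an interior simplex, so $\sum_Da_j$ is interior to $\cone(A)$. The piecewise linear map $a_j\mapsto a_j'$ on the cones of $T$ is close to the identity, so $\sum_Da'_j$ lies in the cone of a simplex of $T$. The proof of Lemma \ref{lem:dom} then gives $D\in T$. The same applies at the other end. It remains to factor the connection map of the prolonged path for $A'$, on the element $P$.

\emph{Step 2: passage to a line.} Rescaling $A'$ changes nothing, so we take it integral. Its proper faces are simplices. Hence $\Sing(A')$ is the preimage of the discriminant $\nabla\subset(\C^*)^N$, which is closed, and $\mathsf C_\gamma$ depends only on the homotopy class of $\gamma$. For any fixed $z_2,\dots,z_N$, the values of $z_1$ on $\nabla$ are critical values of a Laurent polynomial, so they are finite in number. Thus the projection $(\C^*)^N\setminus\nabla\to(\C^*)^{N-1}$ is smooth and surjective with connected fibres. By \cite[Lemma 1.5]{Nori}, the kernel of the induced map on fundamental groups comes from a general fibre.

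Any two regular triangulations are joined by modifications, to which Theorem \ref{thm:A} applies. We may therefore assume that $\gamma$ is a loop in a line $w^0-r\omega+\C e_1$, with $w^0$ and $\omega$ generic and $r$ as large as we like. Outside one vertical strip of bounded width for each wall $C_Q$ met by $\omega+\R e_1$, this line lies in the tubes of triangulations.

Such a $Q$ has a single dependent cell $I=Z$, and $1\in I$. By Lemma \ref{lem:dom}, at a zero of $v$ the normalized terms of $h$ tend to a multiple of $u$ as $r\to\infty$. So the singular points in the strip lie in arbitrarily small discs around the points $w^*$ with
\[
u\cdot w^*\in\sum_{j\in I}u_j\log u_j+2\pi\ii\,u\cdot\Z^N .
\]
These points form a discrete set. The loop $\gamma$ is thus composed of paths in tubes, horizontal crossings of strips, and loops inside one disc $\mathbb D$ joined to an adjacent tube. Theorem \ref{thm:A} covers the crossings.

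\emph{Step 3: loops in a disc.} Write $T$ now for the triangulation on the side from which $\mathbb D$ is approached, and compute $d$ at $\theta^*=\im w^*$. The monomials with $0\le d(k)\le\eta$ span $K_T$. Call them \emph{inner} if $0<d(k)<\eta$ and \emph{extreme} otherwise. Two extreme monomials are in the same \emph{class} if their exponents on $I$ agree modulo the indicator vectors of $Z_+$ and $Z_-$. For inner $R^k$, the proof of Theorem \ref{thm:A} shows that $R^kF_T$ is holomorphic on $\mathbb D$. We claim that for extreme $R^k$ it continues along every path in $\mathbb D\setminus\{\zeta_k\}$, for a single point $\zeta_k$ depending only on the class.

Write $y=(y_0,\bar y)$, $c=(c_0,\bar c)$ and $h=e^{y_0}f(\bar y)$. Integrating out $y_0$ turns a period into $\Gamma(c_0)\int f^{-c_0}e^{\bar c\cdot\bar y}d\bar y$, taken over the part of the cycle over $Y_\infty$. Let $f_I$ be the sum of the terms of $f$ in $I$. At $w^*$, take the point $\bar y_k$ at which these terms have moduli proportional to $|u_j|$, and whose imaginary part is given by (\ref{eq:phiI}) for $\theta^*+2\pi k$. It depends only on the class. The terms there are proportional to $u_j$, so it is a critical point of $f_I$ with value $0$. It is non-degenerate, because the form $\sum u_jt_j^2$ is non-degenerate on $\{u\cdot t=0\}/\C(1,\dots,1)$. Fix a Milnor ball $\mathbb B$ around it.

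Start at a point of $\pa\mathbb D$ where $R^k$ is in the window, with the cycle from the proof of Theorem \ref{thm:A}. Where $\|v\|$ is small on this cycle over $Y_\infty$, the normalized terms are close to a multiple of $u$. There $\vp=\vp_I$, and the point is close to $\bar y_k$. After the deformation of Lemma \ref{lem:push}, we thus have $\rho\ge\delta$ outside a smaller concentric ball. Here $\delta>0$ is independent of the radius of $\mathbb D$ and of $r$, provided the former is small and the latter is then large. For small $\mathbb D$, this part of the contour misses $\{f=0\}$ throughout $\mathbb D$.

Inside $\mathbb B$, for large $r$, the function $f$ has one critical point, which is non-degenerate. Its critical value vanishes at exactly one point $\zeta_k\in\mathbb D$, since $u_1\ne0$. The pair $(\mathbb B,\{f=0\})$ is locally trivial over $\mathbb D\setminus\{\zeta_k\}$, so an isotopy carries the rest of the contour along any path there. The constants are uniform in $k$, which affects only the arguments of the terms outside $I$ and a common factor. The claim follows.

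Let $\mathsf M$ be the continuation around $\pa\mathbb D$. By the claim, a loop in $\mathbb D$ fixes the inner monomials and sends an extreme $R^k$ to $\mathsf M^{l}R^k$, where $l$ is its winding number around $\zeta_k$. By Theorem \ref{thm:A}, $\mathsf M=\rmd_{\theta^-}^{-1}\circ\rmd_{\theta^+}$ with $\theta^\pm$ on the two sides of $\theta^*$. From the shape of $G_{Z_\pm}$, the maps $\mathsf M^{\pm1}$ preserve the span of the inner monomials together with any one class.

\emph{Step 4: separating the classes.} Only finitely many monomials occur when the maps of Steps 2 and 3 are applied successively to $P$. Choose a homogeneous $A''$ near $A'$ such that, for each circuit, $\sum u_j=0$ is the only rational relation among the coefficients of $u$. If $A''$ is close enough, the triangulations and modifications used above persist, and the finitely many divisions are unchanged.

For $A''$, however, different classes enter the window at different values of $u\cdot\theta$. Take two arguments near $\theta^*$, just on either side of the value belonging to one class. Among the monomials in question, their windows differ only in that class. So the division for one, followed by the inverse of the division for the other, acts as $\mathsf M^{\pm1}$ on that class and fixes the other inner and extreme monomials in question. A product of powers of these maps realizes each loop of Step 3 on the element to which it is applied.

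We have written $P'$ as an iterated remainder of $P$ modulo $J_{T_m}$. Since $T'\subset T_m$, we have $J_{T_m}\subset J_{T'}$, and the theorem follows.
\end{proof}

\end{document}
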